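\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uzd}{\underline{z}^\dagger}
\newcommand{\uu}{\underline{u}}
\newcommand{\uud}{\underline{u}^\dagger}
\newcommand{\dz}{\partial_{\underline{z}}}
\newcommand{\dzd}{\partial_{\underline{z}}^\dagger}
\newcommand{\du}{\partial_{\underline{u}}}
\newcommand{\dud}{\partial_{\underline{u}}^\dagger}
\newcommand{\Kt}{\widetilde{K}}

\begin{document}
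\title{The reproducing kernel of Hermitian monogenics\\ from a generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complex harmonics and Hermitian monogenics both have reproducing kernels built from Jacobi polynomials. De Bie, Sommen and Wutzig found the second kernel by applying four Dirac operators to the first, and reduced the outcome to six terms through a long chain of contiguous relations.

We give a short proof of their formula and of its reproducing property. Two of the four operators turn the generating function of the harmonic kernels into a single term, and the other two are then handled by the product rule. Jacobi polynomials enter only when coefficients are read off, the Fischer inner product is not needed, and all bidegrees are covered.
\end{abstract}

\section{Introduction}
The Howe dual pair $\mathfrak{gl}(2)\times U(n)$ of the Laplacian on $\mC^n$ is refined, in Hermitian Clifford analysis, by the pair $\mathfrak{sl}(1|2)\times U(n)$ of two Dirac operators $\dz$ and $\dzd$, see \cite{howe}. Each theory has its polynomial solutions of bidegree $(p,q)$:
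\begin{itemize}
\item the complex harmonics $\cH_{p,q}$, whose reproducing kernel $K_{p,q}$ was expressed by Koornwinder \cite{koorn} through one Jacobi polynomial;
\item the spherical h-monogenics $\cM_{p,q}$, whose reproducing kernel was found by De Bie, Sommen and Wutzig \cite{DSW}.
\end{itemize}
The two main results of \cite{DSW} concern the polynomial
\begin{align}\label{Lambda}
\Lambda_{p,q}(z,u)=\dzd\dz\,K_{p+1,q+1}(z,u)\,\dud\du .
\end{align}
Theorem 4.1 there writes it as a sum of six Jacobi terms, and Theorem 4.2 shows that a multiple of it is the reproducing kernel. The first is proved by applying the operators one at a time and recombining the Jacobi polynomials after each step. The second uses the Fischer inner product and a connection formula. Later papers treat related scalar kernels \cite{DSW2} and Radon-type transforms of h-monogenic functions \cite{HL}, but we know of no other proof of these two theorems.

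Our aim is to prove both with very little computation, in two steps. First we pair one left operator with one right operator. Because Hermitian vectors square to zero, the result collapses to
\begin{align*}
\dzd K_{p+1,q+1}\dud=-(n+p+q+1)^2\,\uz\,\uu\,G^n_{p,q},
\end{align*}
where $G^n_{p,q}$ is a scalar Taylor component of an elementary function (Lemma \ref{key}). This gives the explicit formula (Theorem \ref{explicit} and Corollary \ref{six}). Second, that formula exhibits the normalized kernel as $G^n_{p,q}$ plus left multiples of $\uz$ and $\uzd$. Counting degrees then yields the reproducing property (Theorem \ref{main}).

The construction (\ref{Lambda}), its normalization and most of our notation are taken from \cite{DSW}. The scalar tools are classical: we use the generating function of the Gegenbauer polynomials, whose bihomogeneous components are disk polynomials (for these see \cite{folland,koorn,wunsche}), and the expansion of the Poisson kernel in zonal harmonics \cite{stein}. Our contribution is Lemma \ref{key} and the way it is used. Two constants in \cite{DSW} have to be corrected for its Theorem 4.2 to hold, as explained in Remarks \ref{const} and \ref{sign}.

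Section \ref{prelim} contains the scalar material, including a proof of Koornwinder's formula. Section \ref{hmon} contains the proofs of the two theorems. Table \ref{table} sets the two kernels side by side.

\section{Preliminaries}\label{prelim}
\subsection{Spherical harmonics}
Let $n\geq2$. On $\mC^n$ we write $\la z,u\ra=\sum_jz_j\bar u_j$ and
\begin{align*}
\Delta=4\sum_j\partial_{z_j}\partial_{\bar z_j},\qquad
\mE_z=\sum_jz_j\partial_{z_j},\qquad
\mE_{\bar z}=\sum_j\bar z_j\partial_{\bar z_j},\qquad
\mE=\mE_z+\mE_{\bar z}.
\end{align*}
The space $\cP_{p,q}$ consists of the polynomials of bidegree $(p,q)$, that is, of degree $p$ in $z$ and $q$ in $\bar z$, and $\cH_{p,q}=\cP_{p,q}\cap\ker\Delta$. With $\sigma$ the normalized measure on the unit sphere $\mS=\mS^{2n-1}$, put $\la P,Q\ra_\mS=\int_\mS\overline{P}Q\,d\sigma$. We use three standard facts.
\begin{itemize}
\item[(H1)] A homogeneous harmonic polynomial is orthogonal to all polynomials of lower degree.
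\item[(H2)] The spaces $\cH_{p,q}$ are mutually orthogonal.
\item[(H3)] If $H$ is a harmonic polynomial and $|u|<1$, then $H(u)=\int_\mS\frac{1-|u|^2}{|z-u|^{2n}}H(z)\,d\sigma(z)$.
\end{itemize}
For (H1) and (H3) see \cite{stein}. Fact (H2) follows from (H1) and the invariance of $\sigma$ under $z\mapsto e^{i\theta}z$.

\subsection{Complex harmonic analysis}
Put
\begin{align*}
A=\la z,u\ra,\qquad B=\la u,z\ra,\qquad C=|z|^2,\qquad D=|u|^2,\qquad \rho=1-A-B+CD.
\end{align*}
For $\lambda>0$, define $G^\lambda_{p,q}$ by the Taylor expansion
\begin{align*}
\rho^{-\lambda}=\sum_{p,q\geq0}G^\lambda_{p,q}(z,u),\qquad G^\lambda_{p,q}(\cdot,u)\in\cP_{p,q},
\end{align*}
and let $G^\lambda_{p,q}=0$ if an index is negative. As a polynomial in $u$, $G^\lambda_{p,q}$ has bidegree $(q,p)$. For small $|z||u|$ the series converges uniformly and may be differentiated termwise. Since $\rho-\mE\rho=1-CD$, we have
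\begin{align}\label{euler}
(\mE+\lambda)\rho^{-\lambda}=\lambda(1-CD)\rho^{-\lambda-1}.
\end{align}
This identity replaces all the contiguous relations.

\begin{theorem}[Koornwinder]\label{harm}
The polynomial
\begin{align}\label{K}
K_{p,q}=\frac{n-1+p+q}{n-1}\,G^{n-1}_{p,q}=G^n_{p,q}-CD\,G^n_{p-1,q-1}
\end{align}
is harmonic in $z$, and $\la K_{p,q}(\cdot,u),H\ra_\mS=\delta_{pk}\delta_{ql}H(u)$ for every $H\in\cH_{k,l}$.
\end{theorem}
\begin{proof}
The two expressions in (\ref{K}) agree by (\ref{euler}) with $\lambda=n-1$. For $u\neq0$ we have $\rho=D|z-u/D|^2$, so $\rho^{1-n}$ is harmonic near $z=0$. Its components are harmonic as well, since $\Delta$ maps $\cP_{p,q}$ to $\cP_{p-1,q-1}$.

For $z\in\mS$ and small $u$, the sum $\sum K_{p,q}=(1-CD)\rho^{-n}$ is the real kernel in (H3). Hence $H(u)=\sum_{p,q}\la K_{p,q}(\cdot,u),H\ra_\mS$, and by (H2) all terms with $(p,q)\neq(k,l)$ vanish. The remaining identity is polynomial in $u$, so it holds for all $u$.
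\end{proof}

\subsection{Jacobi polynomials}
For $\alpha>-1$ and an integer $\gamma\geq0$, formulas (4.1.3) and (4.21.2) of \cite{szego} give
\begin{align}\label{jacobi}
P_q^{\alpha,\gamma}(2s-1)=(q+\gamma)!\sum_{m=0}^q\frac{(-1)^{q-m}(q+\alpha+\gamma+1)_m}{m!\,(q-m)!\,(\gamma+m)!}\,s^m,
\end{align}
where $(x)_m=x(x+1)\cdots(x+m-1)$. From now on $s=AB/(CD)$, and we omit the argument $2s-1$.

\begin{lemma}\label{coeff}
For $p\geq q\geq0$ one has
\begin{align*}
G^\lambda_{p,q}=\frac{(\lambda)_p}{p!}A^{p-q}(CD)^qP_q^{\lambda-1,p-q},\qquad G^\lambda_{q,p}=\overline{G^\lambda_{p,q}}.
\end{align*}
\end{lemma}
\begin{proof}
Expand $\rho^{-\lambda}=\sum_r\frac{(\lambda)_r}{r!}(A+B-CD)^r$ by the multinomial theorem. The terms of bidegree $(p,q)$ are
\begin{align*}
\frac{(-1)^{q-m}(\lambda)_{p+m}}{m!\,(q-m)!\,(p-q+m)!}\,A^{p-q+m}B^m(CD)^{q-m},\qquad 0\leq m\leq q.
\end{align*}
Write $(\lambda)_{p+m}=(\lambda)_p(\lambda+p)_m$ and compare with (\ref{jacobi}). The second claim holds because $\rho$ is real.
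\end{proof}

\begin{remark}\label{const}
In particular, for $p\geq q$,
\begin{align}\label{Kjac}
K_{p,q}=c_{p,q}A^{p-q}(CD)^qP_q^{n-2,p-q},\qquad c_{p,q}=\frac{n-1+p+q}{n-1}\binom{n-2+p}{p}.
\end{align}
The binomial factor is missing in \cite[Theorem 2.3]{DSW} and appears in \cite[Theorem 4]{DSW2}. It has no effect on \cite[Theorem 4.1]{DSW}, but the reproducing property requires it.
\end{remark}

\section{Spherical h-monogenics}\label{hmon}
\subsection{Hermitian Clifford analysis}
The complex Clifford algebra $\mC_{2n}$ is generated by the Witt basis $f_j,f_j^\dagger$ $(1\leq j\leq n)$, with anticommutators
\begin{align*}
\{f_j,f_k\}=\{f_j^\dagger,f_k^\dagger\}=0,\qquad\{f_j,f_k^\dagger\}=\delta_{jk}.
\end{align*}
Conjugation $\dagger$ is the antilinear anti-involution that exchanges $f_j$ and $f_j^\dagger$. The Hermitian vectors and Dirac operators are
\begin{align*}
\uz=\sum_jf_jz_j,\qquad\uzd=\sum_jf_j^\dagger\bar z_j,\qquad
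\dz=\sum_jf_j^\dagger\partial_{z_j},\qquad\dzd=\sum_jf_j\partial_{\bar z_j}.
\end{align*}
The vectors $\uu,\uud$ are defined likewise. The operators in $u$ act from the right,
\begin{align*}
Q\du=\sum_j(\partial_{u_j}Q)f_j^\dagger,\qquad Q\dud=\sum_j(\partial_{\bar u_j}Q)f_j,
\end{align*}
and so commute with those in $z$. The defining relations give
\begin{gather*}
\uz^2=\uu^2=\{\uz,\uu\}=0,\qquad\{\uz,\uzd\}=C,\qquad\{\uu,\uud\}=D,\\
\dz^2=(\dzd)^2=0,\qquad\{\dz,\dzd\}=\tfrac14\Delta.
\end{gather*}

The element $\beta=\sum_jf_j^\dagger f_j$ is a sum of $n$ commuting idempotents, so $\prod_{j=0}^n(\beta-j)=0$. Since $[\beta,f_j]=-f_j$ and $[\beta,f_j^\dagger]=f_j^\dagger$, it commutes with every product that has equally many daggered and undaggered generators. The product rule, together with $\{f_j^\dagger,\uz\}=z_j$ and its analogues, yields the $\mathfrak{sl}(1|2)$ relations
\begin{align}
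\dz(\uz Q)&=(\mE_z+\beta)Q-\uz\,\dz Q,\label{left}\\
\dzd(\uzd Q)&=(\mE_{\bar z}+n-\beta)Q-\uzd\dzd Q,\label{leftd}\\
(Q\uu)\du&=\mE_uQ+Q(n-\beta)-(Q\du)\uu.\label{right}
\end{align}

\begin{definition}
The space $\cM_{p,q}$ of spherical h-monogenics consists of all $M\in\cP_{p,q}\otimes\mC_{2n}$ with $\dz M=\dzd M=0$.
\end{definition}
Spinor space is a left ideal of $\mC_{2n}$, so the spinor-valued spaces $\cM^{(j)}_{p,q}$ of \cite{DSW} are contained in $\cM_{p,q}$, and our results apply to them.

For $\mC_{2n}$-valued polynomials let $\la P,Q\ra_\mS=\int_\mS P^\dagger Q\,d\sigma$. Facts (H1), (H2) and Theorem \ref{harm} carry over componentwise, and the definition gives
\begin{align}\label{adj}
\la\uz P,Q\ra_\mS=\la P,\uzd Q\ra_\mS,\qquad\la\uzd P,Q\ra_\mS=\la P,\uz Q\ra_\mS.
\end{align}

\begin{lemma}\label{three}
If $M\in\cM_{p,q}$, then $M$, $\uz M$ and $\uzd M$ are harmonic, of bidegrees $(p,q)$, $(p+1,q)$ and $(p,q+1)$.
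\end{lemma}
\begin{proof}
Use $\Delta=4\{\dz,\dzd\}$ and the commutators $[\Delta,\uz]=4\dzd$, $[\Delta,\uzd]=4\dz$.
\end{proof}

\subsection{Reproducing kernel}
The computation rests on the following lemma.

\begin{lemma}\label{key}
For $\lambda>0$ and all integers $p,q$,
\begin{align}
\dzd\,G^\lambda_{p+1,q+1}\,\dud&=-\lambda(\lambda+p+q+2)\,\uz\,\uu\,G^{\lambda+1}_{p,q},\label{key1}\\
\dz\,G^\lambda_{p+1,q+1}\,\du&=-\lambda(\lambda+p+q+2)\,\uzd\uud\,G^{\lambda+1}_{p,q}.\label{key2}
\end{align}
\end{lemma}
\begin{proof}
We have $\dzd\rho=D\uz-\uu$, $\rho\,\dud=C\uu-\uz$ and $\dzd\rho\,\dud=\uz\,\uu$. Moreover $\uz^2=\uu^2=\{\uz,\uu\}=0$ implies
\begin{align*}
(D\uz-\uu)(C\uu-\uz)=-(1-CD)\,\uz\,\uu.
\end{align*}
By the chain rule and (\ref{euler}),
\begin{align*}
\dzd\rho^{-\lambda}\dud
=-\lambda\,\uz\,\uu\Big((\lambda+1)(1-CD)\rho^{-\lambda-2}+\rho^{-\lambda-1}\Big)
=-\lambda\,\uz\,\uu\,(\mE+\lambda+2)\rho^{-\lambda-1}.
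\end{align*}
The component of bidegree $(p+1,q)$ in $z$ is (\ref{key1}). For (\ref{key2}), repeat the computation with $\dz\rho=D\uzd-\uud$, $\rho\,\du=C\uud-\uzd$ and $\dz\rho\,\du=\uzd\uud$.
\end{proof}

Fix $p,q\geq0$ and abbreviate
\begin{gather*}
N=n+p+q+1,\qquad a=p+\beta,\qquad b=q+n-\beta,\\
X=n\big(G^{n+1}_{p-1,q}-G^{n+1}_{p-1,q-1}\,\uzd\uu\big)\uud,\qquad
Y=n\big(G^{n+1}_{p,q-1}-G^{n+1}_{p-1,q-1}\,\uz\,\uud\big)\uu.
\end{gather*}
Note that $X$ and $Y$ have degree $p+q-1$ in $z$, and that $\uz X$ and $\uzd Y$ commute with $\beta$.

\begin{theorem}\label{explicit}
For all $p,q\geq0$, the polynomial \eqref{Lambda} is
\begin{align}\label{formula}
\Lambda_{p,q}=N^2\big(ab\,G^n_{p,q}-b\,\uz X-a\,\uzd Y\big).
\end{align}
\end{theorem}
\begin{proof}
Write $F=G^n_{p,q}$. Since $K_{p+1,q+1}=\frac{N}{n-1}G^{n-1}_{p+1,q+1}$ is harmonic, $\dz$ and $\dzd$ anticommute on it. Hence (\ref{key1}) with $\lambda=n-1$ gives
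\begin{align}\label{half}
\Lambda_{p,q}=-\dz\big(\dzd K_{p+1,q+1}\dud\big)\du=N^2\,\dz\big(\uz F\uu\big)\du.
\end{align}
We have $\mE_uF=qF$ and $\mE_zF=pF$. Applying (\ref{right}) and then (\ref{left}), and using that $b$ commutes with $\uz\,\dz F$, we get
\begin{align}\label{four}
\dz\big(\uz F\uu\big)\du=abF-b\,\uz(\dz F)-a\,(F\du)\uu+\uz(\dz F\du)\uu.
\end{align}
Let $T=nG^{n+1}_{p-1,q-1}\,\uz\,\uzd\uud\uu$. Take components in
\begin{align*}
\dz\rho^{-n}=n\rho^{-n-1}(\uud-D\uzd),\qquad\rho^{-n}\du=n\rho^{-n-1}(\uzd-C\uud),
\end{align*}
and substitute $D=\uu\,\uud+\uud\uu$ and $C=\uzd\uz+\uz\,\uzd$. This gives the first two of the identities
\begin{align*}
\uz(\dz F)=\uz X-T,\qquad(F\du)\uu=\uzd Y-T,\qquad\uz(\dz F\du)\uu=-(n+p+q)T.
\end{align*}
The third is (\ref{key2}) with $\lambda=n$ and $(p-1,q-1)$ in place of $(p,q)$. As $a+b=n+p+q$, the terms in $T$ cancel in (\ref{four}).
\end{proof}

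Lemma \ref{coeff} converts (\ref{formula}) into Jacobi polynomials for every $(p,q)$. For $p>q\geq1$ the outcome is \cite[Theorem 4.1]{DSW}. Here $v\wedge w=\frac12(vw-wv)$.

\begin{corollary}\label{six}
For $p>q\geq1$,
\begin{align*}
\Lambda_{p,q}={}&c_{p+1,q+1}(p+1)N\,A^{p-q-1}(CD)^{q-1}\Big(ACD\,ab\,P_q^{n-1,p-q}\\
&-pAD\,a\,(\uz\wedge\uzd)P_{q-1}^{n,p-q}-pAC\,a\,(\uu\wedge\uud)P_{q-1}^{n,p-q}\\
&-(n+p)A^2\,a\,\uzd\uu\,P_{q-1}^{n,p-q+1}-pCD\,b\,\uz\,\uud P_q^{n,p-q-1}\\
&+p(n+p+q)A\,\uz\,\uzd\uu\,\uud P_{q-1}^{n,p-q}\Big).
\end{align*}
\end{corollary}
\begin{proof}
In (\ref{formula}), substitute $\uzd\uz\,\uud\uu=\uz\,\uzd\uu\,\uud-D\,\uz\wedge\uzd-C\,\uu\wedge\uud$. Then insert Lemma \ref{coeff}, using
\[
n\frac{(n+1)_{p-1}}{(p-1)!}=p\frac{(n)_p}{p!},\qquad
n\frac{(n+1)_p}{p!}=(n+p)\frac{(n)_p}{p!},\qquad
N\frac{(n)_p}{p!}=(p+1)c_{p+1,q+1}.\qedhere
\]
\end{proof}

Now let $p,q\geq1$. Since $\prod_{j=0}^n(\beta-j)=0$, the elements $a$ and $b$ have inverses that are polynomials in $\beta$. Put $d_{p,q}(\beta)=(N^2ab)^{-1}$. By Theorem \ref{explicit},
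\begin{align}\label{Kt}
\Kt_{p,q}:=d_{p,q}(\beta)\Lambda_{p,q}=\Lambda_{p,q}\,d_{p,q}(\beta)=G^n_{p,q}-\uz Xa^{-1}-\uzd Yb^{-1}.
\end{align}
We come to the main theorem, \cite[Theorem 4.2]{DSW}.

\begin{theorem}\label{main}
Let $p,q\geq1$. Then $\Kt_{p,q}(\cdot,u)\in\cM_{p,q}$, and every $M\in\cM_{k,l}$ satisfies
\begin{align}
\la\Kt_{p,q}(\cdot,u),M\ra_\mS&=\delta_{pk}\delta_{ql}M(u),\label{rep1}\\
\la\Kt_{p,q}(\cdot,u),\uz M\ra_\mS&=\la\Kt_{p,q}(\cdot,u),\uzd M\ra_\mS=0,\label{rep2}\\
\la\Kt_{p,q}(\cdot,u),(c_1\uz\,\uzd+c_2\uzd\uz)M\ra_\mS&=0.\label{rep3}
\end{align}
In \eqref{rep3} the constants $c_1,c_2\in\mC$ are arbitrary if $(k,l)\neq(p,q)$. If $(k,l)=(p,q)$, they are any constants for which $(c_1\uz\,\uzd+c_2\uzd\uz)M$ is harmonic.
\end{theorem}
\begin{proof}
Write $\Kt=\Kt_{p,q}(\cdot,u)$. By (\ref{Lambda}) and (\ref{half}), $\Lambda_{p,q}$ lies in the image of both $\dzd$ and $\dz$. These operators square to zero, so $\Kt=\Lambda_{p,q}d_{p,q}(\beta)$ lies in $\cM_{p,q}$. Thus Lemma \ref{three} applies to $\Kt$ as well as to $M$.

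If $(k,l)\neq(p,q)$, then (\ref{rep1}) follows from (H2). Let $(k,l)=(p,q)$. By (\ref{Kt}), (\ref{K}) and (\ref{adj}), and because $C=1$ on the sphere,
\begin{align*}
\la\Kt,M\ra_\mS=\la K_{p,q},M\ra_\mS+D\la G^n_{p-1,q-1},M\ra_\mS-\la Xa^{-1},\uzd M\ra_\mS-\la Yb^{-1},\uz M\ra_\mS.
\end{align*}
Each of the last three terms pairs a homogeneous harmonic polynomial with a polynomial of lower degree, so it vanishes by (H1). The first term is $M(u)$ by Theorem \ref{harm}.

For (\ref{rep2}), consider $\la\Kt,\uz M\ra_\mS=\la\uzd\Kt,M\ra_\mS$. By (H2), the left side vanishes unless $k=p-1$, and the right side vanishes unless $k=p$. Hence both are zero. In the same way, $\la\Kt,\uzd M\ra_\mS=\la\uz\Kt,M\ra_\mS$ could be nonzero only if both $k=p$ and $k=p+1$.

Finally, the left side of (\ref{rep3}) equals $c_1\la\uzd\Kt,\uzd M\ra_\mS+c_2\la\uz\Kt,\uz M\ra_\mS$, which vanishes by (H2) if $(k,l)\neq(p,q)$. If $(k,l)=(p,q)$, then (\ref{rep3}) pairs harmonics of bidegrees $(p,q)$ and $(p+1,q+1)$, and (H2) applies again.
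\end{proof}

\begin{remark}\label{sign}
Equation \eqref{rep3} concerns the last summand of the Fischer decomposition of the spinor-valued harmonics \cite{fischer}. That summand is harmonic, so it is covered in every bidegree. In \cite{DSW}, however, $c_1$ and $c_2$ are both printed positive, and then \eqref{rep3} fails for $(k,l)=(p,q)$.

Indeed, let $M\in\cM_{p,q}$ with $\beta M=jM$. The commutators in Lemma \ref{three}, with \eqref{left} and \eqref{leftd}, give $\Delta(\uz\,\uzd M)=4(q+n-j)M$ and $\Delta(\uzd\uz M)=4(p+j)M$. So $\big((p+j)\uz\,\uzd-(q+n-j)\uzd\uz\big)M$ is harmonic, while $(\uz\,\uzd+\uzd\uz)M=M$ on the sphere. By \eqref{rep1} and \eqref{rep3}, for arbitrary constants,
\begin{align*}
\la\Kt_{p,q}(\cdot,u),(c_1\uz\,\uzd+c_2\uzd\uz)M\ra_\mS=\frac{c_1(q+n-j)+c_2(p+j)}{n+p+q}\,M(u).
\end{align*}
Thus the condition in Theorem \ref{main} is also necessary.
\end{remark}

\subsection{Normalization}
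As in \cite{DSW}, the constant can be written out with the Lagrange polynomials $L_j$ for the nodes $0,\dots,n$. Two polynomials that agree at these nodes take the same value at $\beta$, so for $p,q\geq1$
\begin{align*}
d_{p,q}(\beta)=\frac1{N^2}\sum_{j=0}^n\frac{L_j(\beta)}{(p+j)(q+n-j)},\qquad L_j(x)=\prod_{\substack{0\leq m\leq n\\m\neq j}}\frac{x-m}{j-m}.
\end{align*}
If $pq=0$, no such constant exists, because $\beta f_1\cdots f_n=(n-\beta)f_1^\dagger\cdots f_n^\dagger=0$. But $X=0$ when $p=0$ and $Y=0$ when $q=0$. We therefore define $\Kt_{p,q}$ by the last expression in (\ref{Kt}), with these zero terms omitted. Explicitly, $\Kt_{0,0}=1$, and for $p,q\geq1$
\begin{align*}
\Kt_{p,0}=\frac{(n)_p}{p!}\Big(A^p-pA^{p-1}\uz\,\uud a^{-1}\Big),\qquad
\Kt_{0,q}=\frac{(n)_q}{q!}\Big(B^q-qB^{q-1}\uzd\uu\,b^{-1}\Big).
\end{align*}

\begin{lemma}
With this definition, Theorem \ref{main} and the identity $\Lambda_{p,q}=N^2ab\,\Kt_{p,q}$ hold for all $p,q\geq0$.
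\end{lemma}
\begin{proof}
The identity is Theorem \ref{explicit}. The proof of (\ref{rep1})--(\ref{rep3}) used only the last expression in (\ref{Kt}) and the h-monogenicity of $\Kt_{p,q}$, which is clear for $\Kt_{0,0}$. By (\ref{left}), $\Kt_{p,0}=\dz(\uz\,G^n_{p,0})a^{-1}$ is annihilated by $\dz$. It is holomorphic in $z$, so $\dzd$ annihilates it too. Likewise, by (\ref{leftd}), $\Kt_{0,q}=\dzd(\uzd G^n_{0,q})b^{-1}$ is annihilated by $\dzd$, and it is antiholomorphic.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
&Complex harmonics&Spherical h-monogenics\\
\hline\hline
equations&$\Delta H=0$&$\dz M=\dzd M=0$\\
\hline
kernel&$G^n_{p,q}-CD\,G^n_{p-1,q-1}$&$G^n_{p,q}-\uz Xa^{-1}-\uzd Yb^{-1}$\\
\hline
Jacobi form&Formula (\ref{Kjac})&Corollary \ref{six}\\
\hline
reproducing property&Theorem \ref{harm}&Theorem \ref{main}\\
\hline
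\end{tabular}
\caption{The two kernels as corrections of the same polynomial $G^n_{p,q}$.}
\label{table}
\end{table}

\end{document}
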